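\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ereg}{E^0_{\beta\text{-reg}}}
\newcommand{\Ecrit}{E^0_{\beta\text{-crit}}}

\title{Interval maps and KMS states on relative graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlsen and Larsen showed that the KMS states and ground states of a
generalized gauge action on a relative graph $C^*$-algebra can be described
in three equivalent ways: by states of the algebra of functions on the
relative boundary path space, by regular measures on that space, and by
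subinvariant probability vectors on the vertices. We give a short proof of
this theorem for arbitrary, possibly uncountable, graphs. A subinvariant
vector is read as the list of interval lengths of a piecewise affine map on
$[0,1)$, and the required measure is the distribution of the itinerary of a
uniformly chosen point. One construction covers all inverse temperatures,
including invariant traces and ground states. As an application we recover
the parametrizations of the states of finite type and of the conservative
states.
\end{abstract}
\maketitle

\section{Introduction}

The study of KMS states on $C^*$-algebras of graphs goes back to the work of
Olesen and Pedersen on Cuntz algebras \cite{OP} and of Enomoto, Fujii and
Watatani on Cuntz--Krieger algebras \cite{EFW}. The relative graph algebras
$C^*(E,R)$ of Muhly and Tomforde \cite{MT} include both the graph algebra of
$E$ and its Toeplitz extension. For these algebras, and for the dynamics
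given by a function $N:E^1\to(1,\infty)$, the main theorem of Carlsen and
Larsen \cite[Theorem 4.1]{CL} identifies four convex sets. They consist of
the KMS$_\beta$ states, the scaling states of $C_0(\partial_RE)$, the regular
scaling probability measures on the relative boundary path space
$\partial_RE$, and the probability vectors $m$ on $E^0$ with
\begin{equation}\label{eq:intro}
 m(v)\ge\sum_{s(e)=v}N(e)^{-\beta}m(r(e)),
 \quad\text{with equality for }v\in R.
\end{equation}
The theorem has a parallel statement for ground states.

The substantial step in a result of this kind is to produce a state from a
vector $m$, and several methods are available. Carlsen and Larsen identify
$C^*(E,R)$ with a partial crossed product, using a gauge-invariant uniqueness
theorem, and apply a theorem of Exel and Laca \cite{EL}. They treat $\beta=0$
separately, and reach the measure through a functional on the full path
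space, which has to be estimated and then passed to a quotient. Thomsen
\cite{Th1} uses the groupoid of a countable graph (see also \cite{Ne}),
splits $m$ into a potential and a harmonic part, and builds a measure for
each part. De Castro and Mortari \cite{dCM} use the inductive limit structure
of the core. Laca and Neshveyev \cite{LN} construct states on the Fock module
for perturbed dynamics, take a weak$^*$ limit, and determine when the limit
descends to the quotient. An elementary version of their method for finite
graphs is due to an Huef, Laca, Raeburn and Sims \cite{aHLRS}. It relates
states to vectors, and the measures on $\partial_RE$ require a further
argument.

We read \eqref{eq:intro} as a packing condition: intervals of lengths
$N(e)^{-\beta}m(r(e))$ fit inside an interval of length $m(v)$, and fill it
if $v\in R$. Stretching the interval of each edge onto the interval of its
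range defines a partial map of $[0,1)$, whose itineraries lie in
$\partial_RE$. The image of Lebesgue measure under the itinerary map is the
measure we want. It satisfies the scaling condition on all Borel sets because
affine maps scale length, and it is regular because the itinerary map is
continuous off a countable set. The KMS state is then an integral of vector
states in a representation of $C^*(E,R)$ itself. This representation need not
be known to be faithful, so no uniqueness theorem and no crossed product or
groupoid model is required. There is also no decomposition of $m$, no limit
of states and no passage to a quotient.

The ingredients have a history. Realizing a Markov chain by repeated
subdivision of the unit interval is classical \cite[Section 8]{Bi}, and the
connection between KMS weights and random walks is developed in \cite{Th2}.
Gon\c{c}alves and Royer \cite{GR} represent graph algebras by branching
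systems, and interval maps with escape sets are used to represent relative
graph algebras in \cite{CMP,CGMP}. KMS states are obtained from certain given
semibranching function systems in \cite[Section 3.3]{FGKP}. What we add is
the observation that building the interval map from $m$ settles every
existence assertion in the theorem at once, for every graph and every $R$.

Sections~\ref{sec:path} and~\ref{sec:alg} fix notation and contain one lemma
each. The theorem is stated and proved in Section~\ref{sec:kms}. The
remaining sections are not needed for the proof: Section~\ref{sec:ext}
deduces the descriptions of the finite type and conservative states given in
\cite{CL}, and Section~\ref{sec:ex} illustrates the construction.

\section{The relative path space of a graph}\label{sec:path}

Let $E=(E^0,E^1,s,r)$ be a directed graph, with no restriction on the
cardinalities of $E^0$ and $E^1$. As in \cite{CL}, consecutive edges of a
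path satisfy $r(e_i)=s(e_{i+1})$, and the paths of length $0$ are the
vertices. The sets of finite and infinite paths are $E^*$ and $E^\infty$, the
length of $u\in E^*$ is $|u|$, and $vE^1$ is the set of edges with source
$v$. We write $u\le x$ if $u$ is an initial segment of the path $x$. For a
vertex $v$, the relation $v\le x$ means $s(x)=v$.

Fix a set $R$ of vertices $v$ for which $vE^1$ is finite and non-empty. The
\emph{relative boundary path space} and its \emph{cylinders} are
\[
 X=\partial_RE=E^\infty\cup\{u\in E^*\mid r(u)\notin R\},\qquad
 Z(u)=\{x\in X\mid u\le x\}.
\]
The topology of $X$ is the weakest one for which all the indicator functions
$1_{Z(u)}$ are continuous. The cylinders of the paths of a given length are
disjoint, and
\begin{equation}\label{eq:cover}
 Z(v)=\bigsqcup_{e\in vE^1}Z(e)\quad\text{for }v\in R.
\end{equation}
For $u\in E^*$ let $\phi_u:Z(r(u))\to Z(u)$ be the bijection $x\mapsto ux$.
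The following facts are standard (see \cite{We} and \cite[Section 2]{CL}); we
include the proof.

\begin{lemma}\label{lem:space}
The space $X$ is locally compact and Hausdorff, each $Z(u)$ is compact and
open, and each $\phi_u$ is a homeomorphism. The functions $1_{Z(u)}$ span a
dense subspace of $C_0(X)$.
\end{lemma}

\begin{proof}
Let $K\subseteq\{0,1\}^{E^*}$ consist of the sets $P\subseteq E^*$ that are
totally ordered by $\le$, are closed under taking initial segments, and
contain some $ue$, $e\in r(u)E^1$, whenever $u\in P$ and $r(u)\in R$. Each
instance of these conditions involves finitely many coordinates, so $K$ is
closed and hence compact. The map $x\mapsto\{u\mid u\le x\}$ is a
homeomorphism of $X$ onto $K\setminus\{\emptyset\}$, and it takes $Z(u)$ to
the compact open set $\{P\in K\mid u\in P\}$. The preimage of a cylinder
under $\phi_u$ is a cylinder or empty, so $\phi_u$ is a continuous bijection
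of compact Hausdorff spaces. Two cylinders are nested or disjoint, so the
last assertion follows from the Stone--Weierstrass theorem.
\end{proof}

We regard $C(Z(u))$ as a subspace of $C_0(X)$, extending functions by zero.

\section{The algebra $C^*(E,R)$ and its diagonal map}\label{sec:alg}

The algebra $C^*(E,R)$ is universal for mutually orthogonal projections
$p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually
orthogonal ranges, subject to
\[
 s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad
 p_v=\sum_{e\in vE^1}s_es_e^*\quad(v\in R).
\]
Put $s_v=p_v$ and $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$. The relations
give
\begin{equation}\label{eq:product}
 s_w^*s_u=\begin{cases}
 s_y&\text{if }u=wy,\\ s_y^*&\text{if }w=uy,\\ 0&\text{otherwise.}
 \end{cases}
\end{equation}
Hence the elements $s_us_w^*$, $u,w\in E^*$, span a dense $*$-subalgebra, and
the finite sums of distinct $p_v$ form an approximate unit.

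The map in the next lemma is the familiar expectation onto the diagonal. We
need it only as a map into $C_0(X)$, and in that form it can be written down
directly.

\begin{lemma}\label{lem:F}
There is a positive linear contraction $F:C^*(E,R)\to C_0(X)$ with dense
range such that
\begin{equation}\label{eq:F1}
 F(s_us_w^*)=\delta_{u,w}1_{Z(u)}\quad\text{for }u,w\in E^*.
\end{equation}
For all $a\in C^*(E,R)$ and $u\in E^*$ we have $F(as_u)\in C(Z(r(u)))$ and
\begin{equation}\label{eq:F2}
 F(s_ua)=F(as_u)\circ\phi_u^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi_{x,n})$ be the standard basis of $\ell^2(X\times\Z)$. Define
$S_u\xi_{x,n}=\xi_{ux,n+|u|}$ for $x\in Z(r(u))$, and $S_u\xi_{x,n}=0$
otherwise. Then $S_u$ is a partial isometry from $\ell^2(Z(r(u))\times\Z)$
onto $\ell^2(Z(u)\times\Z)$. In view of \eqref{eq:cover} the defining
relations hold, so there is a representation $\pi$ with $\pi(s_u)=S_u$. The
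formula
\[
 F(a)(x)=\langle\pi(a)\xi_{x,n},\xi_{x,n}\rangle
\]
defines a positive contraction into $\ell^\infty(X)$. It does not depend on
$n$, since $\pi$ commutes with translation in $\Z$.

The number $\langle S_w^*\xi_{x,0},S_u^*\xi_{x,0}\rangle$ is $1$ if $u$ and
$w$ are initial segments of $x$ of the same length, and is $0$ otherwise.
This is \eqref{eq:F1}. By Lemma~\ref{lem:space}, the range of $F$ is
therefore a dense subspace of $C_0(X)$. Finally, $F(as_u)$ vanishes off
$Z(r(u))$, $F(s_ua)$ vanishes off $Z(u)$, and for $x\in Z(r(u))$,
\[
 F(s_ua)(ux)=\langle\pi(a)\xi_{ux,|u|},\xi_{x,0}\rangle=F(as_u)(x).\qedhere
\]
\end{proof}

\section{KMS states on $C^*(E,R)$}\label{sec:kms}

Fix $N:E^1\to(1,\infty)$ and extend it multiplicatively to $E^*$, with
$N(v)=1$ on vertices. The universal property gives a strongly continuous
one-parameter automorphism group $\sigma$ with $\sigma_t(p_v)=p_v$ and
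$\sigma_t(s_e)=N(e)^{it}s_e$. The elements $s_us_w^*$ are analytic, with
\[
 \sigma_z(s_us_w^*)=\bigl(N(u)/N(w)\bigr)^{iz}s_us_w^*.
\]
For $0\le\beta<\infty$, a state $\psi$ is a \emph{KMS$_\beta$ state} if
$\psi(ba)=\psi(a\sigma_{i\beta}(b))$ for all analytic $a,b$; when $\beta=0$
it is also required to be $\sigma$-invariant. It is a \emph{ground state} if
$z\mapsto\psi(a\sigma_z(b))$ is bounded on the upper half-plane for all
analytic $a,b$. As usual, it is enough to check either condition on a dense
$\sigma$-invariant $*$-subalgebra of analytic elements
\cite[Section 5.3.1]{BR}, \cite[Section 8.12]{Pe}, and hence on the elements
$s_us_w^*$.

We use $\beta=\infty$ as a label for ground states. Put $M(e)=N(e)^{-\beta}$
if $\beta<\infty$ and $M(e)=0$ if $\beta=\infty$, and extend $M$
multiplicatively to $E^*$, with $M(v)=1$ on vertices. For
$\beta\in[0,\infty]$ consider the following convex sets:
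\begin{itemize}
\item[$A^\beta$:] the KMS$_\beta$ states of $(C^*(E,R),\sigma)$, or the
ground states if $\beta=\infty$;
\item[$B^\beta$:] the states $\omega$ of $C_0(X)$ with
$\omega(f\circ\phi_e^{-1})=M(e)\omega(f)$ for all $e\in E^1$ and
$f\in C(Z(r(e)))$;
\item[$C^\beta$:] the regular Borel probability measures $\mu$ on $X$ with
$\mu(\phi_e(Y))=M(e)\mu(Y)$ for all $e\in E^1$ and all Borel sets
$Y\subseteq Z(r(e))$;
\item[$D^\beta$:] the functions $m:E^0\to[0,1]$ with $\sum_vm(v)=1$ and
\begin{equation}\label{eq:sub}
 m(v)\ge\sum_{e\in vE^1}M(e)m(r(e))
 \quad\text{for all $v$, with equality for }v\in R.
\end{equation}
\end{itemize}
For $\beta=\infty$ the conditions involving $M$ say that
$\omega(1_{Z(e)})=0$ for all $e$, that $\mu(Z(e))=0$ for all $e$, and that
$m$ vanishes on $R$. So $A^\infty,\dots,D^\infty$ are the sets called
$A^{\operatorname{gr}},\dots,D^{\operatorname{gr}}$ in \cite{CL}.

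\begin{theorem}[{\cite[Theorem 4.1]{CL}}]\label{thm:main}
For every $E$, $R$ and $N$ as above and every $\beta\in[0,\infty]$, the maps
\[
 C^\beta\xrightarrow{\ \mu\mapsto\int\cdot\,d\mu\ }
 B^\beta\xrightarrow{\ \omega\mapsto\omega\circ F\ }
 A^\beta\xrightarrow{\ \psi\mapsto(\psi(p_v))_v\ }D^\beta
\]
are isomorphisms of convex sets.
\end{theorem}

We shall check that the three maps are well defined and injective, and close
the cycle with a map $D^\beta\to C^\beta$. That map is the main point, and it
is constructed in Proposition~\ref{prop:measure}.
Propositions~\ref{prop:state} and~\ref{prop:vector} are short computations;
the latter follows \cite[Proposition 2.1]{aHLRS}.

\begin{remark}
By \eqref{eq:F1}, these isomorphisms agree with the explicit ones in
\cite{CL}. For finite $\beta$, the proof uses $N>1$ only to know that
$N(y)\ne1$ for every loop $y$ of positive length. It therefore applies to any
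$N:E^1\to(0,\infty)$ with this property, which gives the extension suggested
in \cite[Remark 4.3]{CL}. Compare \cite{dCM} and \cite[Section 2]{Th1} for
$C^*(E)$.
\end{remark}

\begin{proposition}\label{prop:measure}
For each $m\in D^\beta$ there is $\mu\in C^\beta$ with $\mu(Z(v))=m(v)$ for
all $v\in E^0$.
\end{proposition}

\begin{proof}
Let $\lambda$ be Lebesgue measure. All intervals will have the form $[a,b)$,
and may be empty. A summable family of lengths has only countably many
non-zero terms, so intervals of these lengths can be laid end to end. In this
way, partition $[0,1)$ into intervals $I_v$ of length $m(v)$. By
\eqref{eq:sub} we can likewise place in $I_v$ disjoint intervals $I_e$,
$e\in vE^1$, of length $M(e)m(r(e))$, and these cover $I_v$ if $v\in R$. When
$I_e\ne\emptyset$, let $\tau_e:I_{r(e)}\to I_e$ be the affine bijection of
slope $M(e)$. Define $T:\bigcup_eI_e\to[0,1)$ by $T=\tau_e^{-1}$ on $I_e$.

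The \emph{itinerary} $\kappa(t)$ of $t\in I_v$ is the path $e_1e_2\cdots$
with source $v$ determined by $T^{k-1}t\in I_{e_k}$. It ends if and when the
orbit of $t$ leaves the domain of $T$. If it ends at a vertex $v'$, then the
last point of the orbit lies in $I_{v'}$ but in no $I_e$, so $v'\notin R$.
Thus $\kappa$ maps $[0,1)$ into $X$. Since $\kappa(t)=e\,\kappa(Tt)$ for
$t\in I_e$, we have
\begin{equation}\label{eq:key}
 \kappa^{-1}(Z(v))=I_v,\qquad
 \kappa^{-1}(\phi_e(Y))=\tau_e(\kappa^{-1}(Y))
 \quad\text{for }Y\subseteq Z(r(e)),
\end{equation}
where the last set is understood to be empty if $I_e$ is.

By \eqref{eq:key} and induction, each $\kappa^{-1}(Z(u))$ is an interval.
Those with a given value of $|u|$ are disjoint, so only countably many of
them are non-empty. Let $Q$ be the countable set of their endpoints. Every
$1_{Z(u)}\circ\kappa$ is continuous on $[0,1)\setminus Q$, and hence so is
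$\kappa$. In particular $\kappa$ is Borel, and
\[
 \mu(Y)=\lambda(\kappa^{-1}(Y))
\]
defines a Borel probability measure with $\mu(Z(v))=m(v)$. Given a Borel set
$Y$ and $\varepsilon>0$, choose a compact set
$K\subseteq\kappa^{-1}(Y)\setminus Q$ with $\lambda(K)>\mu(Y)-\varepsilon$.
Then $\kappa(K)$ is a compact subset of $Y$ and
$\mu(\kappa(K))\ge\lambda(K)$. So $\mu$ is inner regular, and by taking
complements it is outer regular.

Finally, \eqref{eq:key} gives $\mu(\phi_e(Y))=M(e)\mu(Y)$ for Borel
$Y\subseteq Z(r(e))$. If $I_e\ne\emptyset$ this holds because $\tau_e$ has
slope $M(e)$, and if $I_e=\emptyset$ both sides vanish because
$M(e)m(r(e))=0$.
\end{proof}

\begin{proposition}\label{prop:state}
The map $\omega\mapsto\omega\circ F$ is an injection of $B^\beta$ into
$A^\beta$.
\end{proposition}

\begin{proof}
The map is injective because $F$ has dense range. Let $\omega\in B^\beta$ and
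$\psi=\omega\circ F$. This is a positive contraction with
$\sum_v\psi(p_v)=\sum_v\omega(1_{Z(v)})=1$, hence a state, and it is
$\sigma$-invariant by \eqref{eq:F1}. Apply $\omega$ to \eqref{eq:F2} and use
the scaling condition once for each edge of $u$. This gives the first of the
identities
\begin{equation}\label{eq:move}
 \psi(s_ua)=M(u)\psi(as_u),\qquad \psi(as_w^*)=M(w)\psi(s_w^*a),
\end{equation}
and the second follows by taking adjoints. Let $b=s_us_w^*$. If
$\beta<\infty$, then
\[
 \psi(ba)=M(u)\psi(s_w^*as_u)=M(u)M(w)^{-1}\psi(ab)
 =\psi(a\sigma_{i\beta}(b)).
\]
If $\beta=\infty$, then $\psi(a\sigma_z(b))$ vanishes when $|w|\ge1$, by
\eqref{eq:move}. When $|w|=0$ it equals $N(u)^{iz}\psi(ab)$, which is bounded
on the upper half-plane since $N(u)\ge1$.
\end{proof}

\begin{proposition}\label{prop:vector}
The map $\psi\mapsto(\psi(p_v))_v$ is an injection of $A^\beta$ into
$D^\beta$.
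\end{proposition}

\begin{proof}
Let $\psi\in A^\beta$ and $m(v)=\psi(p_v)$. We claim that
\begin{equation}\label{eq:formula}
 \psi(s_us_w^*)=\delta_{u,w}M(u)m(r(u)).
\end{equation}
If $\beta=\infty$, the boundedness of
$\psi(s_u\sigma_z(s_w^*))=N(w)^{-iz}\psi(s_us_w^*)$ forces
$\psi(s_us_w^*)=0$ when $|w|\ge1$. By taking adjoints the same holds when
$|u|\ge1$, and \eqref{eq:formula} follows.

If $\beta<\infty$, then $\psi(s_us_w^*)=M(u)\psi(s_w^*s_u)$. By
\eqref{eq:product} it suffices to show that $\psi(s_y)=0$ when $|y|\ge1$. As
$\psi(s_y)=\psi(s_yp_{r(y)})=M(y)\psi(p_{r(y)}s_y)$, this holds unless $y$ is
a loop with $M(y)=1$. In that case $\beta=0$, and invariance gives
$\psi(s_y)=N(y)^{it}\psi(s_y)$ for all $t$, so again $\psi(s_y)=0$.

By \eqref{eq:formula}, $m$ determines $\psi$. We have $\sum_vm(v)=1$ because
the finite sums of the $p_v$ form an approximate unit. For \eqref{eq:sub},
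apply $\psi$ to the inequalities $p_v\ge\sum_{e\in G}s_es_e^*$, where
$G\subseteq vE^1$ is finite; equality holds for $v\in R$ and $G=vE^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\mu\in C^\beta$, the map $\phi_e$ carries $M(e)\mu|_{Z(r(e))}$ to
$\mu|_{Z(e)}$, so integration against $\mu$ is a state in $B^\beta$. A
regular measure is determined by this state. Together with
Propositions~\ref{prop:state} and~\ref{prop:vector}, this shows that the
three maps are well defined and injective, and they are clearly affine. Their
composition is $\mu\mapsto(\mu(Z(v)))_v$, which is surjective by
Proposition~\ref{prop:measure}. Hence all three are bijective.
\end{proof}

In particular, the KMS state or ground state corresponding to $m$ is
\[
 \psi(a)=\int_0^1\langle\pi(a)\xi_{\kappa(t),0},\xi_{\kappa(t),0}\rangle\,dt.
\]

\section{Extremal KMS states}\label{sec:ext}

In this section $\beta<\infty$, and $\mu\in C^\beta$ is the measure
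corresponding to $m\in D^\beta$, so that $\mu(Z(u))=M(u)m(r(u))$. A
\emph{visit} of a path to a vertex $v$ is an initial segment with range $v$.
Following \cite{CL}, we say that $m$ is of \emph{finite type} if $\mu$-almost
every path is finite, and \emph{conservative} if $\mu$-almost every path
visits some vertex infinitely often.

Let $E_a^*v$ be the set of finite paths that end with their first visit to
$v$, and let $v'E_a^*v$ consist of those with source $v'$. Let $vE_s^*v$ be
the set of loops at $v$ that visit $v$ exactly twice. Put
\[
 Z_v^a=\sum_{u\in E_a^*v}M(u),\quad Z_v^s=\sum_{u\in vE_s^*v}M(u),\quad
 d_m(v)=m(v)-\sum_{e\in vE^1}M(e)m(r(e)).
\]
Among the vertices with $Z_v^a<\infty$, those with $Z_v^s<1$ form the set
$\Ereg$, and those with $Z_v^s=1$ form the set $\Ecrit$. For $v$ in either
set, define a probability vector by
\[
 m_v(v')=\frac1{Z_v^a}\sum_{u\in v'E_a^*v}M(u).
\]
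Write $v\sim v'$ if there are paths from $v$ to $v'$ and from $v'$ to $v$.

\begin{theorem}[{\cite[Section 5]{CL}}]\label{thm:ext}
\textup{(a)} The formula $\epsilon(v)=Z_v^ad_m(v)/(1-Z_v^s)$ defines an
affine bijection from the elements of $D^\beta$ of finite type onto the
probability vectors on $\Ereg\setminus R$.

\textup{(b)} For $v\in\Ecrit$, both $m_v$ and $Z_v^am(v)$ depend only on the
class of $v$ in $\Ecrit/{\sim}$. The formula $\epsilon(v)=Z_v^am(v)$ defines
an affine bijection from the conservative elements of $D^\beta$ onto the
probability vectors on $\Ecrit/{\sim}$.

In both cases the inverse is $\epsilon\mapsto\sum_v\epsilon(v)m_v$.
\end{theorem}

We count visits as in \cite{CL} and restrict measures to invariant sets as in
\cite{CL,Th1}. The two cases can be treated together because at most one
element of $C^\beta$ is carried by the paths that visit a given vertex.

\begin{proof}
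In each union below only countably many of the sets meet the range of
$\kappa$, so measures may be added even when $E$ is uncountable. Let $H_v$,
$H_v^\infty$ and $L_v$ be the sets of $x\in X$ that visit $v$, visit $v$
infinitely often, and end at $v$, respectively.

If $m(v)=0$, then $d_m(v)=0$ and these three sets are null. Suppose
$m(v)>0$. The paths with more than $n$ visits to $v$ form the disjoint union
of the cylinders $Z(uu_1\cdots u_n)$ with $u\in E_a^*v$ and $u_i\in vE_s^*v$.
This union has measure $Z_v^a(Z_v^s)^nm(v)$, which is at most $1$ for all
$n$, so $v\in\Ereg\cup\Ecrit$. Also $\mu(\{u\})=M(u)d_m(v)$ for $u\in L_v$,
so $\mu(L_v)=\sum_{n\ge0}Z_v^a(Z_v^s)^nd_m(v)\le1$. Whatever the value of
$m(v)$, it follows that
\begin{equation}\label{eq:mass}
\begin{aligned}
 \mu(L_v)&=Z_v^ad_m(v)/(1-Z_v^s)&&\text{for }v\in\Ereg\setminus R,\\
 \mu(H_v^\infty)&=Z_v^am(v)&&\text{for }v\in\Ecrit,
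\end{aligned}
\end{equation}
and that all other sets $L_v$ and $H_v^\infty$ are null. Moreover,
\begin{equation}\label{eq:unique}
 \mu(H_v)=1\quad\text{implies}\quad m=m_v,
\end{equation}
since then $m(v')=\mu(Z(v')\cap H_v)=Z_v^am(v)\,m_v(v')$ for all $v'$, and
both $m$ and $m_v$ have sum $1$.

Put $\Omega_v=L_v$ for $v\in\Ereg\setminus R$ and $\Omega_v=H_v^\infty$ for
$v\in\Ecrit$. For such $v$ we have $m_v(v)=1/Z_v^a$, and splitting off the
first edge of each path gives $d_{m_v}(v')=\delta_{v,v'}(1-Z_v^s)/Z_v^a$.
Hence $m_v\in D^\beta$, and its measure $\mu_v$ satisfies $\mu_v(\Omega_v)=1$
by \eqref{eq:mass}. Since $ex\in\Omega_v$ if and only if $x\in\Omega_v$, the
restriction to $\Omega_v$ of any $\mu\in C^\beta$ is zero or a multiple of an
element of $C^\beta$. As $\Omega_v\subseteq H_v$, \eqref{eq:unique} gives
\begin{equation}\label{eq:restrict}
 \mu|_{\Omega_v}=\mu(\Omega_v)\mu_v.
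\end{equation}

For $v\ne v'$ the sets $\Omega_v$ and $\Omega_{v'}$ are disjoint unless
$v,v'\in\Ecrit$ and $v\sim v'$. In that case $m_v(v')>0$, so
$\mu_v(\Omega_{v'})>0$ by \eqref{eq:mass}. By \eqref{eq:restrict}, $\mu_{v'}$
is then a multiple of $\mu_v|_{\Omega_{v'}}$. It is therefore carried by
$H_v$, and $\mu_{v'}=\mu_v$ by \eqref{eq:unique}. Another application of
\eqref{eq:restrict} shows that $\Omega_v$ and $\Omega_{v'}$ differ by a null
set for every $\mu\in C^\beta$. This proves the first assertion of (b).

Let $V$ be $\Ereg\setminus R$ in case (a), and a set of representatives for
$\Ecrit/{\sim}$ in case (b). We have shown that $m$ is of finite type,
respectively conservative, exactly when $\mu$ is carried by
$\bigsqcup_{v\in V}\Omega_v$. Then $\mu=\sum_{v\in V}\mu(\Omega_v)\mu_v$.
Conversely, for a probability vector $\epsilon$ on $V$, the measure
$\sum_v\epsilon(v)\mu_v$ lies in $C^\beta$ and gives $\Omega_v$ the mass
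$\epsilon(v)$. The theorem now follows from \eqref{eq:mass}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $E$ have one vertex $v$ and $n\ge2$ edges, and let $N\equiv\exp(1)$.
Necessarily $m(v)=1$, and we must place $n$ intervals of length
$\exp(-\beta)$ in $[0,1)$. They fit exactly when $\beta\ge\ln n$, so the
Toeplitz--Cuntz algebra has one KMS$_\beta$ state for each such $\beta$ and
none otherwise. They fill $[0,1)$ exactly when $\beta=\ln n$. Then
$\kappa(t)$ is the expansion of $t$ in base $n$, and we obtain the KMS state
of $\mathcal O_n$ found in \cite{OP}. For $\ln n<\beta<\infty$, the
itineraries with at least $k$ edges have measure $(n\exp(-\beta))^k$, so the
state is of finite type.
\end{example}

\begin{example}
Let $E$ have one vertex and edges $e_1,e_2,\dots$, so that $R=\emptyset$ and
$C^*(E,R)=\mathcal O_\infty$, and let $N(e_j)=j(j+1)$. The intervals fit
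exactly when $\beta\ge1$. At $\beta=1$ they fill $[0,1)$, and $\kappa(t)$
records the digits of the L\"uroth expansion of $1-t$. At $\beta=\infty$ they
are all empty, every itinerary is the vertex, and we obtain the unique ground
state.
\end{example}

\end{document}
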